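\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Finite Size Scaling of Multilayer Perceptrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the storage transition of tree-like networks with $K$ hidden units and $N$ couplings. For every decoder and every set of admissible couplings, we prove that the transition has width $O(N^{-1/2})$. For the committee machine and all other monotone decoders, with continuous or binary couplings, we prove a matching lower bound, so the rounding exponent is exactly $1/2$. For the binary parity machine with $K\ge3$ we find the scaling function in closed form. Its shift and rounding exponents both equal $1$.
\end{abstract}

\noindent keywords: neural networks, committee machine, parity machine, storage capacity, finite-size scaling, critical exponents

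\newpage

In 1997 Nadler and Fink \cite{NF} examined the probability $P(\alpha,N)$ that a network with $N$ couplings can store $\alpha N$ random patterns. They found that near the transition it depends only on $(\alpha-\alpha_c)N^{1/\nu}$. For the simple perceptron with continuous couplings this follows from Cover's formula \cite{Cover}, from which Korutcheva and Tonchev \cite{KT} obtained the shift exponent $\lambda=1$ and the rounding exponent $\theta=1/\nu=1/2$. For other machines they had only the Vapnik--Chervonenkis bound on $P$, and they left the individual architectures open. For networks with hidden units, the available exponents come from enumerating binary couplings with $N\le30$. This gave $\nu=1.28(6)$ and $1.15(8)$ for committee machines with three and five hidden units, and $\nu\approx1$ for parity machines \cite{NF}. The use of such small sizes was questioned in \cite{SU}.

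Some related transitions are better understood. For random satisfiability, Wilson \cite{Wilson} proved $\nu\ge2$, contrary to numerical estimates. For the binary perceptron without hidden units, the transition has been located \cite{DS,Huang,Shmalo}, and its width is known to tend to zero \cite{Xu,NS}. For the symmetric binary perceptron, the transition takes place within a bounded number of patterns \cite{SS}; see also \cite{Alt}. For tree-like networks there are replica calculations of the capacity \cite{BK,BHS} and upper bounds on it \cite{Stojnic}, but we know of no rigorous estimate of the width.

In this letter we bound the width for all tree-like networks of threshold units. We determine its exact order for all monotone decoders, and for the binary parity machine with $K\ge3$.

The network has $K$ hidden units, each connected to its own $n$ inputs, so that $N=Kn$. Its couplings $W=(w_1,\dots,w_K)$ are $K$ unit vectors in $\R^n$, and $W$ ranges over an arbitrary nonempty set $T$. For continuous couplings all unit vectors are allowed, and for binary couplings all components are $\pm n^{-1/2}$. The decoder $F$ maps $\{\pm1\}^K$ onto a set $Y$ of at least two outputs. The committee machine has $F(s)=\sgn\sum_ks_k$ with $K$ odd, and the parity machine has $F(s)=\prod_ks_k$.

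A pattern $\omega=(\xi,y)$ consists of independent standard Gaussian vectors $\xi_1,\dots,\xi_K\in\R^n$ and an independent uniform label $y\in Y$. We say that $W$ stores it if the fields $w_k\cdot\xi_k$ are nonzero and
\begin{equation}
F(\sgn w_1\cdot\xi_1,\dots,\sgn w_K\cdot\xi_K)=y .
\end{equation}
This condition is open in $W$, so we may replace $T$ by a countable dense subset. Almost surely no field then vanishes.

Given independent patterns $\omega^1,\omega^2,\dots$ and $S\subset T$, let $\tau(S)$ be the largest $p$ such that some $W\in S$ stores the first $p$ patterns, with $\tau(\emptyset)=-1$. We write
\[
\tau=\tau(T),\qquad \bar\tau=\E\tau,\qquad P_p=\Pr(\tau\ge p),\qquad P(\alpha,N)=\Pr(\tau\ge\alpha N).
\]
As in \cite{KT}, the transition point $\alpha_c(N)$ is the place of steepest descent of $P$, that is, the most probable value of $\tau/N$. The width $\Delta_\epsilon$ is the length of the interval of $\alpha$ on which $\epsilon\le P\le1-\epsilon$. The exponents are defined by $|\alpha_c(N)-\alpha_c(\infty)|\sim N^{-\lambda}$ and, for small fixed $\epsilon$, by $\Delta_\epsilon\sim N^{-\theta}$. Throughout, $c$ and $C$ are positive constants that depend only on $K$ and may change from line to line. We prove three statements.

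\medskip\noindent
{\bf (A)} {\it For the parity machine with binary couplings and $K\ge3$, and for every integer $i$,
\begin{equation}\label{parity}
\lim_{N\to\infty}P_{N+i}=1-\exp\left(-2^{1-K-i}\right).
\end{equation}
Moreover $\alpha_c(N)=1-(K-1)/N$ for all large $N$. Thus $\lambda=\theta=1$.}

\medskip\noindent
{\bf (B)} {\it For every $F$ and $T$ we have $\bar\tau\le CN$ and
\begin{equation}\label{upper}
\Pr(|\tau-\bar\tau|\ge x)\le2\exp\left(-\frac{cx^2}{1+\bar\tau+x}\right),\qquad x\ge0 .
\end{equation}
In particular $\Var\tau\le C(1+\bar\tau)$, and $\theta\ge1/2$.}

\medskip\noindent
{\bf (C)} {\it Let $Y=\{\pm1\}$, let $F$ be nondecreasing in each variable, and let $T$ contain all binary couplings. Then, for large $N$, we have $\bar\tau\ge cN$ and
\begin{equation}\label{twosided}
ce^{-Cx^2}\le\Pr(\tau\ge\bar\tau+x\sqrt N)\le2e^{-cx^2},\qquad0\le x\le c\sqrt N .
\end{equation}
Moreover $cN\le\Var\tau\le CN$, and for $e^{-cN}\le\epsilon\le c$,
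\begin{equation}\label{width}
c\sqrt{\frac{\ln(1/\epsilon)}{N}}\le\Delta_\epsilon\le C\sqrt{\frac{\ln(1/\epsilon)}{N}} .
\end{equation}
Thus $\theta=1/2$.}

\medskip
Up to the constants, eq.~(\ref{width}) is the behavior given by Cover's formula. Committee machines therefore have $\nu=2$, and the smaller values of \cite{NF} are not asymptotic. The parity data of \cite{NF}, by contrast, are confirmed. At $i=0$, eq.~(\ref{parity}) gives $0.221$, $0.118$ and $0.061$ for $K=3,4,5$, while the values measured there at the transition are $0.22(2)$, $0.12(2)$ and $0.07(1)$. It was argued in \cite{KT} that the exponents of the simple perceptron bound those of a general machine from above. By (A) this fails for $\theta$, and by (B) the value $1/2$ is a lower bound for tree-like machines.

\medskip
We begin with the parity machine, for which $\alpha_c=1$ was predicted in \cite{BK}. As Sah and Sawhney \cite{SS} did for the symmetric perceptron, we count the solutions slightly below the transition and then add the last few patterns.

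Reversing an even number of the $w_k$ does not change the output, so the couplings fall into $2^{N-K+1}$ equivalence classes. Fix $j\ge0$, put $p=N-j$, and let $Z$ be the number of classes that store the first $p$ patterns. Its mean is $z=2^{j+1-K}$. Two configurations with overlaps $q_k=w_k\cdot w_k'$ both store a pattern with probability $\frac14(1+\prod_k\rho(q_k))$, where $\rho(q)=\frac2\pi\arcsin q$. Hence
\begin{equation}\label{second}
\E Z^2=z^2\,\E R,\qquad R=\Big(1+\prod_k\rho(q_k)\Big)^p ,
\end{equation}
where the $q_k$ are independent averages of $n$ random signs. H\"older's inequality gives $(1+\prod_kx_k)^K\le\prod_k(1+x_k^K)$ for $x_k\ge0$. Since $K\ge3$ and $p\le Kn$,
\begin{equation}\label{holder}
R\le\prod_kV(q_k),\qquad V(q)=(1+|\rho(q)|^3)^n .
\end{equation}
Fix $0<\delta\le1/4$ with $(1+\delta)^K<2$. We claim that
\begin{equation}\label{three}
\E[V;|q|=1]=2,\qquad\E[V;|q|\le\delta]\to1,\qquad\E[V;\delta<|q|<1]\to0 .
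\end{equation}
The first relation is immediate. For the second, $|\rho(q)|\le|q|$ gives $1\le V\le e^{n|q|^3}$, and $n|q|^3\to0$ in probability. Uniform integrability follows from $\E[V^{3/2};|q|\le\delta]\le\E e^{3nq^2/8}\le2$.

For the third relation we use the bound $H(t)\le2\sqrt{t(1-t)}$ on the binary entropy in bits \cite{Topsoe}. With $\rho=|\rho(q)|$, it shows that a given value $q$ has probability at most
\[
2^{-n(1-\sqrt{1-q^2})}=2^{-2n\sin^2(\pi\rho/4)}\le2^{-n\rho^2}.
\]
The function $\rho^2\ln2-\ln(1+\rho^3)$ vanishes at $0$ and $1$. Its derivative is $\rho\,[2\ln2-3\rho/(1+\rho^3)]$. This changes sign just once, from positive to negative, because $3\rho/(1+\rho^3)$ first increases from $0$ and then decreases to $3/2>2\ln2$. The function is thus positive on $(0,1)$, and values of $|q|$ in a compact subset of $(0,1)$ contribute an exponentially small amount.

It remains to treat $|q|=1-2d/n$ with $1\le d\le cn$. Here $\rho\le1-\sqrt{d/n}$, so $V\le2^ne^{-\sqrt{dn}/2}$. The probability of this value is $2^{1-n}\binom nd$, which is at most $2^{1-n}e^{\sqrt{dn}/4}$ if $c$ is small. The total is at most $2\sum_{d\ge1}e^{-\sqrt{dn}/4}\to0$, which proves (\ref{three}).

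We now split $\E Z^2$ according to the overlaps. Pairs with all $|q_k|=1$ contribute exactly $z$. By (\ref{holder}) and (\ref{three}), pairs with all $|q_k|\le\delta$ contribute at most $z^2+o(1)$, and pairs with some $\delta<|q_k|<1$ contribute $o(1)$. The remaining pairs have one $|q_k|=1$ and another $|q_l|\le\delta$. They contribute at most $2Kz^22^{-n}(1+\delta)^N=o(1)$. Therefore $\Var Z\le z+o(1)$, and with probability tending to one, any two distinct solution classes have all $|q_k|\le\delta$.

The number $Z$ is bounded in probability, and $\delta$ can be taken arbitrarily small. The fields that the next $i+j>0$ patterns produce on representatives of the $Z$ classes are therefore asymptotically independent standard Gaussians. Hence
\[
P_{N+i}=1-\E\,(1-2^{-i-j})^Z+o(1).
\]
We let $N\to\infty$ and then $j\to\infty$. By the variance bound $Z/z\to1$ in probability, and (\ref{parity}) follows.

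In particular $\Pr(\tau=N+i)\to e^{-x/2}-e^{-x}$ with $x=2^{1-K-i}$. These limits sum to one, so the convergence is uniform in $i$. The function $e^{-x/2}-e^{-x}$ has a single peak, at $x=2\ln2$, and is larger at $x=1$ than at $x=2$. The most probable value of $\tau$ is thus $N+1-K$ for large $N$. This proves (A).

\medskip
For a general machine no such count is available, and we use the geometry of the solution set. Three standard Gaussian inequalities are needed \cite{BLM}.
\begin{itemize}
\item Concentration: a $1$-Lipschitz function $X$ of a standard Gaussian vector satisfies $\E e^{\kappa(X-\E X)}\le e^{\kappa^2/2}$ for all real $\kappa$. Each tail of $X-\E X$ beyond $x$ thus has probability at most $e^{-x^2/2}$.
\item Sudakov's inequality: if $m$ vectors $u$ have mutual distances at least $\eta$ and $g$ is standard Gaussian, then $\E\max_uu\cdot g\ge c\eta\sqrt{\ln m}$.
\item Isoperimetry: the $d$-neighborhood of a set of Gaussian measure $\Phi(x)$ has measure at least $\Phi(x+d)$, where $\Phi$ is the normal distribution function.
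\end{itemize}

Call a set $J$ of hidden units {\it controlling} if, whatever the signs of the other units, every output in $Y$ can be produced by choosing the signs in $J$. The set of all units is controlling, and the empty set is not. For nonempty $S\subset T$ and controlling $J$ put
\begin{equation}
X_J(S,\xi)=\sup_{W\in S}\,\min_{k\in J}\,w_k\cdot\xi_k,\qquad D_J(S)=\E X_J(S,\xi).
\end{equation}
The function $X_J$ is $1$-Lipschitz in $\xi$. Let $D(S)$ be the largest of the numbers $D_J(S)$ and $0$, with $D(\emptyset)=0$. Let $r(S)$ be the probability that no element of $S$ stores a single random pattern. We shall show that, for a constant $a>0$ depending only on $K$,
\begin{equation}\label{escape}
D(S)\le a\sqrt L\quad\Longrightarrow\quad\Pr(\tau(S)\ge L)\le Ce^{-cL},
\end{equation}
and that
\begin{equation}\label{kill}
D(S)\le\sqrt{2K}+\sqrt{2\ln(1/r(S))} .
\end{equation}
For $K=1$, eq.~(\ref{escape}) is a rough form of Gordon's escape theorem \cite{Gordon}. The use of Sudakov's inequality and concentration to control an added pattern goes back to Talagrand \cite{Tal}; see also \cite{NS}. With hidden units, some units may be nearly frozen on $S$ while others are free, and the controlling sets account for this.

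To prove (\ref{kill}), fix a controlling $J$ and condition on $y$ and on the $\xi_k$ with $k\notin J$. Split $S$ into at most $2^K$ parts according to the signs of the units outside $J$. Then $X_J(S,\xi)$ is the maximum of the corresponding quantities for the parts. By concentration, one part $S'$ has $D_J(S')\ge D_J(S)-\sqrt{2K}$. There are signs $s_k$, $k\in J$, that produce the output $y$ on this part. The pattern is stored if $X_J(S',(s_k\xi_k)_{k\in J})>0$, and $(s_k\xi_k)_{k\in J}$ is standard Gaussian. Concentration now gives $r(S)\le\exp[-\frac12(D_J(S)-\sqrt{2K})_+^2]$, which is (\ref{kill}).

To prove (\ref{escape}) we may assume that $L$ is large. We first reduce the dimension from $n$ to $2L$. Let $G_k$ be the matrix with rows $\xi_k^1,\dots,\xi_k^{2L}$, let $G=(G_1,\dots,G_K)$, and define
\[
U(G)=\Big\{\Big(\frac{G_kw_k}{|G_kw_k|}\Big)_{k\le K}:\ W\in S,\ |G_kw_k|\ge\frac{\sqrt L}2\ \hbox{for all }k\Big\}.
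\]
If $\tau(S)\ge L$, choose a solution using only the first $L$ patterns. The last $L$ rows are independent of it, so it meets the norm conditions except with probability $Ke^{-cL}$. Next, let $O_1,\dots,O_K$ be independent uniformly distributed orthogonal matrices. Replacing $G_k$ by $O_kG_k$ preserves the law of $G$ and the norms $|G_kw_k|$. Hence
\begin{equation}\label{reduce}
\Pr(\tau(S)\ge L)\le Ke^{-cL}+\Pr({\cal E}),
\end{equation}
where ${\cal E}$ is the event that some $u\in U(G)$ satisfies
\[
F\big(\sgn(O_1u_1)_\mu,\dots,\sgn(O_Ku_K)_\mu\big)=y^\mu\qquad\hbox{for all }\mu\le L .
\]

Put $\beta=2^{-K-1}\Phi(-1)^K$ and $\eta^2=\beta/(8K)$. Consider a fixed non-controlling set $J$ and fixed unit vectors $v_k\in\R^{2L}$, $k\notin J$. Call the set
\[
\{u:\ |u_k-v_k|\le\eta\ \hbox{for all }k\notin J\}
\]
a {\it cell}. We claim that a cell contains a solution of the above $L$ equations with probability at most $Ce^{-c_1L}$, where $c_1>0$ depends only on $K$.

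Indeed, there are signs $s_k$, $k\notin J$, and an output $y_0$ that cannot be produced with these signs. Write $O_kv_k=\zeta_k/|\zeta_k|$ with independent standard Gaussian vectors $\zeta_k$. Call $\mu\le L$ bad if $y^\mu=y_0$ and $s_k\zeta_{k\mu}\ge1$ for all $k\notin J$. The indices are bad independently, each with probability at least $2\beta$. Except with probability $Ce^{-c_1L}$, there are at least $\beta L$ bad indices and all $|\zeta_k|\le2\sqrt L$. In that case $s_k(O_kv_k)_\mu\ge1/(2\sqrt L)$ at each bad index. For any $u$ in the cell, each vector $O_k(u_k-v_k)$ has at most $4\eta^2L$ coordinates of modulus $1/(2\sqrt L)$ or more. All $k$ together account for at most $\beta L/2$ indices. Some bad index therefore has $\sgn(O_ku_k)_\mu=s_k$ for all $k\notin J$, and the equation with this index fails. The claim follows.

Now put $m=\lceil e^{c_1L/(2K^2)}\rceil$ and $M=(2m)^K$. Say that points are $J$-separated if any two of them are more than $\eta$ apart in every component $k\in J$. Say that $U(G)$ is {\it spread} if it contains $M$ points that are $J$-separated for some controlling $J$.

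If $U(G)$ is not spread, it is covered by at most $(KM)^K$ cells. To see this, start with the single piece $U(G)$ and with $J$ the set of all units. Whenever the set $J$ of a piece is controlling, choose a maximal $J$-separated family in the piece. It has fewer than $M$ members, and each point of the piece is within $\eta$ of one of them in some component $k\in J$. Split the piece according to that member and that $k$, and remove $k$ from the set $J$ of the new piece. After at most $K$ rounds, every piece has a non-controlling $J$ and lies in a cell.

The cells depend only on $G$, and $(KM)^K\le Ce^{c_1L/2}$. The union bound gives
\begin{equation}\label{cover}
\Pr({\cal E})\le Ce^{-c_1L/2}+\Pr(U(G)\hbox{ is spread}).
\end{equation}

Suppose instead that $U(G)$ is spread, with controlling set $J$. Let $g_1,\dots,g_K$ be new independent standard Gaussian vectors in $\R^{2L}$. By Sudakov's inequality and concentration, there is $a>0$ with the following property for large $L$. Among any $m$ unit vectors at mutual distances at least $\eta$, one has scalar product at least $8a\sqrt L$ with $g_k$, with probability at least $3/4$.

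Take one $k\in J$ and divide the $M$ separated points into groups of $m$. By Markov's inequality, with probability at least $1/2$, at least half of the groups contain a point with $u_k\cdot g_k\ge8a\sqrt L$. Keep $M/(2m)$ such points and repeat with the next unit of $J$. With probability at least $2^{-K}$, some point has $u_k\cdot g_k\ge8a\sqrt L$ for all $k\in J$. With probability at least $2^{-K-1}$, this holds and also $|g_k|\le2\sqrt L$ for all $k$.

Set $\xi_k'=G_k^{\top}g_k/|g_k|$. For the element $W\in S$ corresponding to that point,
\[
w_k\cdot\xi'_k=\frac{|G_kw_k|}{|g_k|}\,u_k\cdot g_k\ge2a\sqrt L,\qquad k\in J .
\]
When $G$ is not conditioned on, the $\xi'_k$ are independent standard Gaussian vectors in $\R^n$. If $D(S)\le a\sqrt L$, concentration therefore gives
\[
2^{-K-1}\Pr(U(G)\hbox{ is spread})\le\sum_{J\ \rm controlling}\Pr\big(X_J(S,\xi')\ge2a\sqrt L\big)\le2^Ke^{-a^2L/2}.
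\]
Together with (\ref{reduce}) and (\ref{cover}), this proves (\ref{escape}).

\medskip
We can now bound the width. Let $f(S)=1+\E\tau(S)$, so that $f(\emptyset)=0$. Summing (\ref{escape}) over $L$ gives $f(S)\le C(1+D(S)^2)$. Since $D(S)\le\sqrt n$, we obtain $\bar\tau\le CN$. By (\ref{kill}) we also obtain
\begin{equation}\label{key}
f(S)\le B\,[1+\ln(1/r(S))],
\end{equation}
where $B$ depends only on $K$.

For nonempty $S$, let $S|\omega$ be the subset that stores the pattern $\omega$, and let
\[
\psi(\omega)=f(S)-f(S|\omega)\ge0
\]
be the expected capacity lost to this pattern. Conditioning on the first pattern gives $f(S)=1+\E f(S|\omega)$, so $\E\psi=1$.

To estimate the tail of $\psi$, let $S_t$ be the subset of $S$ that stores $t$ further patterns, independent of $\omega$. Let $t^*$ be the first $t\ge0$ with $S_t|\omega=\emptyset$. Given $\omega$, this is a stopping time, and its mean is $f(S|\omega)$. The number of patterns still needed to empty $S_{t^*}$ has conditional mean $f(S_{t^*})$. Hence
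\[
\psi(\omega)=\E[f(S_{t^*})\mid\omega].
\]
Now condition on the further patterns instead. The sequence $r(S_t)$ is nondecreasing, and it equals the conditional probability that $t^*\le t$. It follows that $\Pr(r(S_{t^*})\le u)\le u$ for $0\le u\le1$. Jensen's inequality and (\ref{key}) give
\[
\E e^{\psi/(2B)}\le e^{1/2}\,\E\big[r(S_{t^*})^{-1/2}\big]\le2e^{1/2}.
\]
Since $\E\psi=1$, we conclude that, uniformly in $S$,
\begin{equation}\label{mgf}
\E e^{\kappa(1-\psi)}\le e^{C\kappa^2},\qquad|\kappa|\le c .
\end{equation}

Let $T_t$ be the subset of $T$ that stores the first $t$ patterns, and put $Q_t=\min(t,\tau+1)+f(T_t)$. This process starts at $\bar\tau+1$ and ends at $\tau+1$. Its increments have the form $1-\psi$ until $T_t$ is empty, and vanish afterwards. By (\ref{mgf}),
\[
\exp[\kappa(Q_t-Q_0)-C\kappa^2\min(t,\tau+1)]
\]
is a supermartingale. Fatou's lemma then yields
\[
\E\exp[(\kappa-C\kappa^2)(\tau-\bar\tau)]\le\exp[C\kappa^2(1+\bar\tau)] .
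\]
Markov's inequality, with $\kappa=\pm cx/(1+\bar\tau+x)$ and $c$ small, gives (\ref{upper}). This proves (B), and also the upper bounds in (C).

\medskip
We turn to the lower bounds, for a monotone decoder. We shall show that, for any $T$,
\begin{equation}\label{lower}
P_p\ge\tfrac12\quad\Longrightarrow\quad P_{p+L}\ge c\exp\left(-\frac{CNL^2}{p^2}\right),\qquad L_0\le L\le cp,
\end{equation}
where $L_0$ depends only on $K$. The plan is to change the law of the patterns slightly, in a way that raises the capacity. This is a standard route to lower bounds on fluctuations \cite{Chat}. Our perturbation is a small common bias of the patterns in a random direction. Some solutions are strongly aligned with that direction, and they gain a margin from it.

We first measure what a margin is worth. Fix a controlling $J$ and $d>0$. Call a pattern {\it helped} if $yd$ is added to the field of each unit in $J$. Let $r_d(S)$ be the probability that no element of a nonempty set $S$ stores a helped pattern. Then
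\begin{equation}\label{help}
r_d(S)\le e^{-bd}\,r(S),
\end{equation}
where $b=\Phi'(x_0)/\Phi(x_0)$ and $\Phi(x_0)=1-2^{-K}$.

To see this, condition on $y$ and on the $\xi_k$ with $k\notin J$. Let $A_d$ and $A_0$ be the sets of $(\xi_k)_{k\in J}$ for which all of $S$ fails, with and without help. (We may put $\sgn0=1$ here, which affects only null sets.) A displacement of length at most $d$ changes each field by at most $d$. By monotonicity, $A_0$ therefore contains the $d$-neighborhood of $A_d$. Also $A_0$ has measure at most $\Phi(x_0)$, because a fixed $W\in S$ succeeds whenever $y\,w_k\cdot\xi_k>0$ for all $k\in J$. If $A_d$ has measure $\Phi(x)>0$, isoperimetry shows that $A_0$ has measure at least $\Phi(x+d)$, and so $x+d\le x_0$. On $(-\infty,x_0]$ we have $(\ln\Phi)'\ge b$. Thus $\Phi(x+d)\ge e^{bd}\Phi(x)$, and averaging gives (\ref{help}).

Consider $p+L$ helped patterns. Replace them, one at a time, by ordinary patterns that are present only with probability $e^{-bd}$. At each step apply (\ref{help}) to the set of solutions of all the other patterns. This shows that the probability of storage never increases. At the end the number of patterns is binomial, with mean $(p+L)e^{-bd}$. For $L\le p/2$ and
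\[
d=\frac{4L}{bp},
\]
this mean is at most $p-L$. A binomial variable is at most the ceiling of its mean with probability at least $1/2$ \cite{KB}. For every fixed $S$ we therefore have
\begin{equation}\label{gain}
\Pr(\hbox{some }W\in S\hbox{ stores }p+L\hbox{ helped patterns})\ge\tfrac12\Pr(\tau(S)\ge p-L).
\end{equation}

Now assume $P_p\ge1/2$. The set $T_{p-L}$ then survives $L$ more patterns with probability at least $1/2$. Take $L_0$ so large that the bound in (\ref{escape}) is at most $1/4$ for $L\ge L_0$. It follows that $D(T_{p-L})>a\sqrt L$ with probability at least $1/4$. We can thus fix a controlling $J$ such that $D_J(T_{p-L})>a\sqrt L$ with probability at least $2^{-K-2}$.

Let $h_k$, $k\in J$, be standard Gaussian vectors in $\R^n$, independent of each other and of the patterns, and put
\[
T^h=\{W\in T:\ w_k\cdot h_k\ge a\sqrt L/2\ \hbox{for all }k\in J\}.
\]
If $D_J(T_{p-L})>a\sqrt L$ and $L_0$ is large, concentration shows that $T^h$ meets $T_{p-L}$ with conditional probability at least $1/2$. Hence
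\begin{equation}\label{aligned}
\Pr(\tau(T^h)\ge p-L)\ge2^{-K-3}.
\end{equation}

Define biased patterns by
\[
\tilde\xi^\mu_k=\xi^\mu_k+\sigma y^\mu h_k\quad(k\in J,\ \mu\le p+L),\qquad\sigma=\frac{2d}{a\sqrt L},
\]
leaving the other inputs and the labels unchanged. For $W\in T^h$, the bias moves each field in $J$ by at least $d$ in the direction of the label. By monotonicity, such a $W$ stores the biased pattern whenever it stores the helped one. Apply (\ref{gain}) to $S=T^h$ and average over $h$, using (\ref{aligned}). We find that the $p+L$ biased patterns can be stored with probability at least $2^{-K-4}$.

It remains to remove the bias. Condition on the labels. For each of the $n|J|$ affected inputs, the vector of its $p+L$ values is centered Gaussian with covariance matrix $\delta_{\mu\mu'}+\sigma^2y^\mu y^{\mu'}$, and these vectors are independent. The matrix has one eigenvalue $1+v$ and all others equal to $1$, where
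\[
v=\sigma^2(p+L)\le\frac{128L}{a^2b^2p}.
\]
For $L\le cp$ we have $v\le1/2$. The density of the biased law with respect to the original one then has second moment
\[
(1-v^2)^{-n|J|/2}\le e^{Nv^2}.
\]
The Cauchy--Schwarz inequality gives $2^{-2K-8}\le P_{p+L}\,e^{Nv^2}$, which is (\ref{lower}).

To apply (\ref{lower}) we need $\bar\tau\ge cN$ when $T$ contains the binary couplings. The patterns are certainly stored if every hidden unit reproduces every label, and these are $K$ independent binary perceptron problems. By the second moment inequality, each is solvable with probability at least
\[
\frac1{\E(1+\rho(q))^p}\ge\frac1{\E e^{p|q|}}\ge\tfrac12e^{-p^2/(2n)}.
\]
Thus $P_p\ge2^{-K}e^{-Kp^2/(2n)}$. If $\bar\tau\le p/2$, then (\ref{upper}) gives $P_p\le2e^{-c_2p}$, with $c_2>0$ depending only on $K$. For $p=\lfloor c_2n/K\rfloor$ and large $n$ these two bounds are incompatible. Hence $\bar\tau\ge cN$.

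Finally, let $p$ be the largest integer with $P_p\ge1/2$. By (B) we have $|p-\bar\tau|\le C\sqrt N$, so $p\ge cN$. Then (\ref{lower}) reads
\[
P_{p+L}\ge ce^{-CL^2/N},\qquad L_0\le L\le cN .
\]
Taking $L=\lceil(x+C)\sqrt N\rceil$ gives the lower bound in (\ref{twosided}), and the case $x=1$ gives $\Var\tau\ge cN$. The same estimate shows that $\epsilon\le P_{p+L}<1/2$ for $1\le L\le c\sqrt{N\ln(1/\epsilon)}$, in the stated range of $\epsilon$. This is the lower bound in (\ref{width}), and the proof of (C) is complete.

\medskip
The value $\theta=1/2$ persists if the weights of the output threshold unit are trained as well. The capacity is then the maximum of the capacities $\tau_F$ over the finitely many nonconstant threshold decoders $F$. Each of these becomes monotone after reversing some hidden units, and this does not change the law of $\tau_F$. Center all of them at the largest of the means $\E\tau_F$. A union bound gives (\ref{upper}) with $2$ replaced by $C$, and the decoder with the largest mean supplies the lower bound in (\ref{twosided}).

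In conclusion, the storage transition of a tree-like network with Gaussian inputs is never asymptotically wider than that of the simple perceptron, up to a factor depending on $K$. Monotone machines have exactly the rounding exponent $\theta=1/2$, for continuous as well as binary couplings. The binary parity machine with $K\ge3$ belongs to a different class, with $\lambda=\theta=1$ and the scaling function (\ref{parity}). We have not determined the shift exponent or the exact scaling function of the committee machine. For the parity machine with $K=2$, or with continuous couplings, we obtain only the bound (B). Networks with overlapping receptive fields are not covered by our arguments.

\end{document}
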